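\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\id}{\textrm{d}}
\newcommand{\mean}[1]{{\left< #1 \right>}}
\newcommand{\alg}{{\cal A}}
\newcommand{\ord}{\mathop{\rm ord}}
\newcommand{\lie}{\mathfrak{g}}

\begin{document}

\title{Fluctuations and response under singular perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fluctuation-response relation is derived for Markov systems out of equilibrium, without assuming that the perturbed trajectories are possible in the unperturbed dynamics. Each perturbation is assigned a depth. A relation that is local in time and valid for every initial distribution exists precisely when the depth is finite. It can then always be written with three-time correlations, while two times are in general not enough. The formula is explicit and its weight has asymptotically the least possible variance. For the noiseless bulk of a heat-conducting anharmonic chain, the splitting into entropic and frenetic terms is established with the minimal number of time derivatives.
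\end{abstract}

\maketitle

How a system in thermal equilibrium reacts to a weak stimulus can be read from the way it fluctuates when left alone~\cite{kubo}. Much of that connection survives under driving. For jump processes and overdamped diffusions with generator $L$, in a bath at inverse temperature $\beta$, Baiesi, Maes and Wynants~\cite{bmw} showed that subtracting $h_sV$ from the potential shifts the mean of an observable $Q$ at time $t$ by $\int^t\id s\,h_sR(t,s)$, with
\begin{equation}\label{bmw}
R(t,s)=\frac{\beta}{2}\frac{\id}{\id s}\mean{V(s)Q(t)}-\frac{\beta}{2}\mean{(LV)(s)\,Q(t)}.
\end{equation}
The first term is entropic. The second, called frenetic, comes from the time-symmetric dynamical activity; related forms appear in~\cite{ckp,lipp,dd}. Two features make \eqref{bmw} useful. It is \emph{local}: apart from $Q(t)$, only the trajectory near time $s$ enters. It is also \emph{universal}: the same expression serves for every initial distribution, which need not be known.

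The derivation in~\cite{bmw} compares perturbed and unperturbed path probabilities. That is impossible for a force on a particle that touches no heat bath, for a change of temperature, or for the opening of a reaction channel, since the two processes then have different sets of trajectories. Formulas containing the probability density~\cite{agarwal,ss} still apply, but are not universal. Universal ones were found for particular cases: inertial systems with noise on each forced momentum~\cite{inertial,caprini}, temperature changes~\cite{fb,yolcu}, and athermal active particles~\cite{szamel,maesactive}. Other methods add a small noise~\cite{handy}, or use Malliavin weights built from the trajectory over a finite time~\cite{bismut,ks,gw}. A recent martingale theory~\cite{vu}, extending~\cite{ae}, decides when a response is a covariance with a square-integrable weight. Without a likelihood ratio, however, that weight is obtained from probability currents or from the Riesz theorem. To our knowledge it has remained open which perturbations admit a local and universal relation, and how complicated that relation must be.

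This Letter answers both questions through one number, the \emph{depth} $\kappa$ of the perturbation. Our main result is Eq.~\eqref{main}: for finite depth, the response is an explicit sum of derivatives of three-time correlations. Eq.~\eqref{order} gives the converse and Eq.~\eqref{var} shows that the formula is statistically optimal. We then compute the depth for diffusions and jump processes, and extend \eqref{bmw} to the bulk of an oscillator chain in Eq.~\eqref{chainfdr}.

The idea is as follows. Eq.~\eqref{bmw} works because, in a short time $u$, the noise tries out the direction in which the perturbation pushes, with a variance of order $u$. If the noise reaches that direction only through other degrees of freedom, the trial has a smaller variance, of order $u^\kappa$, and is hidden behind larger fluctuations. These can be filtered out by least squares.

We take a time-homogeneous Markov process $x_t$ with semigroup $P_t=e^{tL}$, perturbed as $L\to L+h_sY$, and assume the following regularity. The observables form a real algebra $\alg$ that contains the constants and is mapped into itself by $L$, $Y$ and $P_t$. The functions $P_tf$, their derivatives in the state, and all time-ordered correlations depend smoothly on the times, with $\partial_tP_t=LP_t=P_tL$. Finally, $L$ and $Y$ have finite range: the value and each derivative of $Lf$ or $Yf$ at a point depend on finitely many derivatives of $f$ at finitely many points. This covers jump processes on finite sets and smooth diffusions on compact manifolds. It also covers diffusions on Euclidean space whose It\^o coefficients have bounded derivatives of every positive order, with $\alg$ the smooth functions whose derivatives all grow at most polynomially. The noise may be degenerate, and neither stationarity nor detailed balance is assumed.

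First-order perturbation theory gives $R(t,s)$ as the average over $x=x_s$ of
\begin{equation}\label{duh}
R_x(t,s)=Y\phi(x),\qquad \phi=P_{t-s}Q .
\end{equation}
To get a universal formula we therefore fix $x$ and write $\mean{\cdot}_x$ for unperturbed averages given $x_s=x$. We exclude the trivial case where $Yf(x)=0$ for all $f$.

For an operator $Z$ put $\dot Z=LZ-ZL$, and write $Z^{(j)}$ for $j$ dots. Observables are regarded as multiplication operators. For $0\le u_1\le\dots\le u_m$, the Markov property gives
\begin{multline}\label{dict}
\partial_{u_1}^{j_1}\cdots\partial_{u_m}^{j_m}\mean{a_1(s+u_1)\cdots a_m(s+u_m)\,Q(t)}_x\Big|_{u=0}\\
=a_1^{(j_1)}\cdots a_m^{(j_m)}\phi\,(x).
\end{multline}
A \emph{local relation of order $n$} at $x$ expresses $R_x(t,s)$, for all $Q$ and $t>s$, as a fixed finite sum of such terms with $j_1+\dots+j_m\le n$. Letting $t\downarrow s$ shows that this means $Yf(x)=Zf(x)$ for all $f\in\alg$, where $Z$ is the corresponding sum of operators. For instance, \eqref{bmw} says that $Y=\frac{\beta}{2}[\dot V-(LV)]$.

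We measure fluctuations by $\|f\|_u^2=P_u(f^2)(x)$. Jensen's inequality gives
\begin{equation}\label{jensen}
\|P_\delta f\|_u\le\|f\|_{u+\delta}.
\end{equation}
For a formal series $\psi=\sum_{i\ge0}u^i\psi_i$ with $\psi_i\in\alg$, let $\ord\psi$ be the lowest power of $u$ in the formal series $e^{uL}(\psi^2)(x)$, or $\infty$ if that series vanishes. Equivalently, $\ord\psi\ge N$ means $\|\psi(u)\|_u=O(u^{N/2})$ once $\psi$ is truncated at any degree at least $N$. The triangle and Cauchy-Schwarz inequalities thus apply to such series. In particular, $e^{uL}(\psi\psi')(x)$ contains no power below $(\ord\psi+\ord\psi')/2$. Note also that $\ord\psi>0$ implies $\psi_0(x)=0$.

The series that matter are $\tilde f=e^{-uL}f$, since $\tilde\phi$ is the Taylor series of $P_{t-s-u}Q$, the forecast of $Q(t)$ made at time $s+u$. Their correlations are
\begin{equation}\label{G}
G_u(f,g)=e^{uL}(\tilde f\tilde g)(x)=\sum_{j\ge0}\frac{u^j}{j!}\,\Gamma_j(f,g)(x),
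\end{equation}
where $\Gamma_0(f,g)=fg$ and
\[
\Gamma_{j+1}(f,g)=L\Gamma_j(f,g)-\Gamma_j(Lf,g)-\Gamma_j(f,Lg).
\]
Up to factors of two, these are the iterated gradients of Bakry, \'Emery and Ledoux~\cite{be,ledoux}. Let $v(f)=\ord\tilde f$, which is the first $j$ with $\Gamma_j(f,f)(x)\neq0$. The depth of the perturbation at $x$ is
\begin{equation}\label{depth}
\kappa=\sup\{\,v(f)\;:\;Yf(x)\ne0\,\}.
\end{equation}
It tells how weakly a forecast can fluctuate while still being sensitive to the perturbation.

Suppose that $\kappa$ is finite. The sets ${\cal N}_w=\{f:v(f)>w\}$ are decreasing linear subspaces, with ${\cal N}_{-1}=\alg$, and $Yf(x)=0$ on ${\cal N}_\kappa$. By the finite range, ${\cal N}_w$ contains every $f$ for which a certain finite set of values and derivatives vanishes, so it has finite codimension. For each $w=0,\dots,\kappa$ choose observables that form a basis of ${\cal N}_{w-1}$ modulo ${\cal N}_w$. Call the whole collection $e_1,\dots,e_r$, and put $v_\mu=v(e_\mu)$ and $y_\mu=Ye_\mu(x)$. By Cauchy-Schwarz, the matrix $G_{\mu\nu}=G_u(e_\mu,e_\nu)$ has the form
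\begin{equation}\label{scale}
G_{\mu\nu}=u^{(v_\mu+v_\nu)/2}\,\big[\,g_{\mu\nu}+O(u^{1/2})\,\big].
\end{equation}

The key point is that $g$ is positive definite. Take a vector $c\neq0$ and $f=\sum_\mu c_\mu\epsilon^{-v_\mu/2}e_\mu$, and let $\psi$ be $\tilde f$ truncated at degree $M\ge\kappa$. For $0<\lambda\le1$ and $\epsilon\downarrow0$,
\[
\|\psi(\lambda\epsilon)\|_{\lambda\epsilon}^2\to q(\lambda)=\sum_{\mu,\nu}c_\mu c_\nu\,\lambda^{(v_\mu+v_\nu)/2}g_{\mu\nu}.
\]
With $D=\partial_u+L$ we have
\begin{equation}\label{dynkin}
\partial_\delta\,P_\delta\psi(u+\delta)=P_\delta\,(D\psi)(u+\delta),
\end{equation}
and here $D\psi=(-u)^ML^{M+1}f/M!$. Integrate \eqref{dynkin} from time $\lambda\epsilon$ to time $\epsilon$ and use \eqref{jensen}. This gives
\[
\|\psi(\lambda\epsilon)\|_{\lambda\epsilon}\le\|\psi(\epsilon)\|_\epsilon+O(\epsilon^{M+1-\kappa/2}),
\]
so that $0\le q(\lambda)\le q(1)$. Now let $w$ be the smallest $v_\mu$ with $c_\mu\ne0$. The coefficient of $\lambda^w$ in $q$ equals the coefficient of $u^w$ in $G_u(f',f')$, where $f'=\sum_{v_\mu=w}c_\mu e_\mu$. It is nonzero, because $v(f')=w$ by the choice of basis. Hence $q$ does not vanish identically, and $c\cdot gc=q(1)>0$.

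It follows that $G$ has an inverse as a Laurent series in $u$, with
\[
(G^{-1})_{\mu\nu}=u^{-(v_\mu+v_\nu)/2}\big[(g^{-1})_{\mu\nu}+O(u^{1/2})\big].
\]
We can thus form the least-squares weight
\begin{equation}\label{W}
W=\sum_{\mu,\nu}y_\mu\,(G^{-1})_{\mu\nu}\,\tilde e_\nu=\sum_{j=0}^{\kappa}\frac{j!}{u^{j}}\,B_j+O(u).
\end{equation}
The second equality defines observables $B_j=B_j(x,\cdot)$. They are obtained by applying $L$ finitely many times and inverting one finite matrix.

For $f=e_\mu$ we have $e^{uL}(W\tilde f)(x)=y_\mu$ exactly. For $f\in{\cal N}_\kappa$, the term $(\mu,\nu)$ of $e^{uL}(W\tilde f)(x)$ contains no power below $[v(f)-v_\mu]/2>0$, while $Yf(x)=0$. Only integer powers occur, so by linearity
\begin{equation}\label{repr}
e^{uL}(W\tilde f)(x)=Yf(x)+O(u)\quad\textrm{for all } f\in\alg.
\end{equation}
Since $e^{uL}(b\tilde f)=\sum_iu^i\,b^{(i)}f/i!$, the constant term of \eqref{repr} reads $Yf(x)=\sum_jB_j^{(j)}f(x)$. With \eqref{duh} and \eqref{dict} we arrive at
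\begin{equation}\label{main}
R_x(t,s)=\sum_{j=0}^{\kappa}\frac{\partial^j}{\partial u^j}\mean{B_j(x_s,x_{s+u})\,Q(t)}_x\Big|_{u=0^+}.
\end{equation}
Averaging over $x=x_s$ gives $R(t,s)$ in any transient or steady regime. Only the three times $s$, $s+u$ and $t$ occur. The $B_j$ depend neither on $Q$ and $t$ nor on the distribution, and no ratio of path probabilities has been used.

Eq.~\eqref{bmw} is a case of depth one. There $Yf=\frac\beta2\Gamma_1(V,f)$, so we may take $e_1=1$, $e_2=V-V(x)$, and all further $e_\mu$ vanishing at $x$. Then $y$ is $\beta/2$ times the second column of $g$. Eq.~\eqref{W} yields $B_1=\frac\beta2[V-V(x)]$ and $B_0(x,x)=-\frac\beta2LV(x)$, which are the entropic and the frenetic term.

One might hope that correlations at more times give access to more perturbations. They do not. The reason is that, for every series $\psi$ and every $a\in\alg$,
\begin{equation}\label{lemma}
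\ord(a\psi)\ge\ord\psi,\qquad\ord(D\psi)\ge\ord\psi-2 .
\end{equation}
For the first inequality, Cauchy-Schwarz gives $\ord(a\psi)\ge[\ord\psi+\ord(a^2\psi)]/2$. Iterating $m$ times gives $\ord(a\psi)\ge(1-2^{-m})\ord\psi$, and we let $m\to\infty$.

For the second, suppose $\ord\psi\ge N$, truncate $\psi$ at degree $N+1$, and take $M=N+2$. By \eqref{dynkin} and Taylor's theorem, for $l=0,\dots,M-1$,
\[
P_{lu}\,\psi(u+lu)=\sum_{i<M}\frac{l^i}{i!}\,u^iD^i\psi(u)+O(u^M).
\]
The remainder is estimated in $\|\cdot\|_u$, by applying \eqref{jensen} to its integral form. Again by \eqref{jensen}, each left-hand side has norm $O(u^{N/2})$. The Vandermonde matrix $(l^i)$ is invertible, so $\|uD\psi\|_u=O(u^{N/2})$, which proves \eqref{lemma}. This estimate plays the role that Norris' lemma~\cite{norris} has for diffusions.

Now let $Z$ represent a local relation of order $n$. Every dot can be written as a commutator with $D$, so $Z$ is a sum of products of observables and at most $n$ factors $D$. By \eqref{lemma}, $\ord(Z\tilde f)\ge v(f)-2n$. Thus $Yf(x)=Zf(x)=0$ whenever $v(f)>2n$, that is, $\kappa\le2n$. Together with \eqref{main}, the least order $n_*$ of any local relation, with any number of times, obeys
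\begin{equation}\label{order}
\kappa/2\;\le\;n_*\;\le\;\kappa .
\end{equation}
So a local relation exists if and only if the depth is finite. Moreover, every local relation can be replaced by a three-time relation of at most twice its order. We shall see that $n_*=\lceil\kappa/2\rceil$ and $n_*=\kappa$ both occur.

With a finite time resolution $\epsilon$, the derivatives in \eqref{main} are replaced by the weight
\[
W_\epsilon=\sum_{j=0}^\kappa j!\,\epsilon^{-j}B_j(x_s,x_{s+\epsilon}).
\]
Dropping the positive powers in \eqref{W} does not affect \eqref{repr}, so $\mean{W_\epsilon Q(t)}_x=R_x(t,s)+O(\epsilon)$. Let $W'_\epsilon$ be any competing functional of the whole trajectory on $[s,s+\epsilon]$, such that $\mean{W'_\epsilon Q(t)}_x\to R_x(t,s)$ for all $Q$ and $t>s$. We claim that
\begin{equation}\label{var}
\liminf_{\epsilon\downarrow0}\epsilon^\kappa\mean{W_\epsilon'^{\,2}}_x\;\ge\;K=\lim_{\epsilon\downarrow0}\epsilon^\kappa\mean{W_\epsilon^2}_x .
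\end{equation}
Here $K=\bar y\cdot g^{-1}\bar y$, where $\bar y_\mu=y_\mu$ if $v_\mu=\kappa$ and $\bar y_\mu=0$ otherwise. By \eqref{depth}, $\bar y\neq0$ and so $K>0$.

The equality in \eqref{var} follows from $e^{uL}(W^2)(x)=y\cdot G^{-1}y$, as the dropped terms have norm $O(\epsilon)$. For the inequality, fix $t-s$ so small that the $P_{t-s}e_\mu$ still form a basis modulo ${\cal N}_\kappa$. This is possible since coordinates modulo ${\cal N}_\kappa$ involve only finitely many derivatives. We can then choose $Q_\mu$ with $P_{t-s}Q_\mu\in e_\mu+{\cal N}_\kappa$. The forecasts $F_\mu=P_{t-s-\epsilon}Q_\mu(x_{s+\epsilon})$ satisfy
\[
\mean{W'_\epsilon F_\mu}_x\to y_\mu,\qquad \epsilon^{-(v_\mu+v_\nu)/2}\mean{F_\mu F_\nu}_x\to g_{\mu\nu}.
\]
The first limit uses the Markov property, and the second uses Taylor's theorem with \eqref{jensen} and \eqref{scale}. For $F=\sum_\mu(g^{-1}\bar y)_\mu\epsilon^{-v_\mu/2}F_\mu$, both $\mean{F^2}_x$ and $\epsilon^{\kappa/2}\mean{W'_\epsilon F}_x$ tend to $K$. Cauchy-Schwarz now gives \eqref{var}. To leading order, recording the trajectory between the two endpoints brings no gain.

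It remains to compute the depth. For a jump process on a finite set, $v(f)$ is the least number $m$ of jumps from $x$ to a state where $f\ne0$. Indeed, a state $z$ at distance $l\le m$ is occupied with probability of exact order $u^l$, and $\tilde f(z)=O(u^{m-l})$. Hence $G_u(f,f)$ starts at $u^m$, with a positive coefficient coming from $l=m$. Opening a new channel $x\to z$ means $Yf(x)=f(z)-f(x)$. Its depth is therefore the length of the shortest existing route from $x$ to $z$.

For a diffusion, write $L=X_0+\sum_{i\ge1}X_i^2$ with vector fields $X_i$. Give $X_0$ weight two and the noise fields weight one. Let $\lie_w$ be the linear span of the noise fields and of all iterated Lie brackets of the $X_i$, $i\geq 0$, of total weight at most $w$. The field $X_0$ alone is not included, and we call the spanning fields brackets for short. If the perturbation is a vector field, then
\begin{equation}\label{horm}
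\kappa=\min\{\,w\;:\;Y(x)\in\lie_w(x)\,\},
\end{equation}
with $\kappa=\infty$ if there is no such $w$.

To see this, note first that
\[
\partial_u\,e^{uL}(\psi^2)=2\,e^{uL}\Big[\psi D\psi+\sum_{i\ge1}(X_i\psi)^2\Big].
\]
By \eqref{lemma} and positivity, $\ord(X_i\psi)\ge\ord\psi-1$. Then $X_0+\partial_u=D-\sum_iX_i^2$ lowers $\ord$ by at most two, and it has the same brackets as $X_0$. So if $v(f)>w$, every product of brackets of total weight at most $w$ annihilates $f$ at $x$.

The converse holds too. The recursion for $\Gamma_j$ turns a term $(Zf)(Z'g)$ into
\[
(\dot Zf)(Z'g)+(Zf)(\dot Z'g)+2\sum_i(X_iZf)(X_iZ'g),
\]
and for a bracket $Z$,
\[
\dot Z=[X_0,Z]+\sum_i\big(X_i[X_i,Z]+[X_i,Z]X_i\big).
\]
By induction, $\Gamma_j(f,f)$ is a sum of terms $(Zf)(Z'f)$, where $Z$ and $Z'$ are possibly empty products of brackets whose weights add up to $2j$. For $j\le w$ one of the two has weight at most $w$. We conclude that ${\cal N}_w$ consists exactly of the functions annihilated at $x$ by all products of weight at most $w$. In particular $Y(x)\in\lie_w(x)$ implies $\kappa\le w$.

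If $Y(x)\notin\lie_w(x)$, we use the argument behind privileged coordinates~\cite{bell}. Choose brackets $Z_1,\dots,Z_m$ such that, for each $l\le w$, those of weight at most $l$ form a basis of $\lie_l(x)$. Every element of $\lie_l$ is a combination of these plus an element of $\lie_l$ that vanishes at $x$. In a product of weight at most $w$, move the vanishing factors to the left, where they give zero at $x$, and put the $Z_i$ in order. Each exchange produces a shorter product of no larger weight. What finally remains is a combination of the values $Z_1^{n_1}\cdots Z_m^{n_m}f(x)$. These are derivatives of $f$ along the local submanifold $e^{t_mZ_m}\circ\dots\circ e^{t_1Z_1}(x)$, whose tangent space is $\lie_w(x)$. Taking $f$ to vanish on it, with $Yf(x)\ne0$, gives $\kappa>w$. This proves \eqref{horm}.

Under H\"ormander's parabolic condition~\cite{horm}, the brackets span all directions. Their products then span all differential operators at $x$. Hence every change of drift or of noise amplitude has finite depth and obeys \eqref{main}.

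As an application, consider a chain of $N$ unit masses with nearest-neighbor potential $U(q)$, in contact with heat baths only at its two ends:
\[
L=\sum_i\big(p_i\partial_{q_i}-U_i\partial_{p_i}\big)+\sum_{b=1,N}\gamma_b\big(T_b\partial_{p_b}^2-p_b\partial_{p_b}\big).
\]
Subscripts on $U$ and $V$ denote derivatives in $q$. Our regularity assumptions hold when the $U_{ij}$ and all their derivatives are bounded, and we take $|U_{i,i+1}|$ bounded away from zero. The operator identities below need only $U_{i,i+1}\ne0$, which includes the Fermi-Pasta-Ulam chain with quadratic plus quartic coupling.

Subtracting $h_sV(q)$ from the potential gives $Y=\sum_kV_k\partial_{p_k}$. A trajectory forced in the bulk violates the unperturbed Newton equations, and the frenetic term of~\cite{inertial} contains the inverse of the vanishing noise strength. It was suggested in~\cite{review} that the response nevertheless makes sense in the limit of no bulk noise. We now give its explicit form.

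As in~\cite{epr}, the noise spreads through the commutators
\begin{equation}\label{comm}
[L,\partial_{p_i}]=-\partial_{q_i}+\gamma_i\partial_{p_i},\quad[L,\partial_{q_i}]=\sum_jU_{ij}\partial_{p_j},
\end{equation}
where $\gamma_i=0$ in the bulk. The same formulas hold with $X_0$ in place of $L$. Let $d_i$ be the distance from particle $i$ to the nearest end, and give $\partial_{p_i}$ and $\partial_{q_i}$ the weights $4d_i+1$ and $4d_i+3$. A bracket with $X_0$ raises the largest weight present by at most two, and a bracket with a noise field does not raise it. On the other hand, the repeated brackets of $X_0$ with $\partial_{p_1}$ are triangular in $\partial_{p_1},\partial_{q_1},\partial_{p_2},\dots$, with nonzero diagonal, and likewise from the right. So $\lie_w(x)$ is spanned by the coordinate fields of weight at most $w$.

By \eqref{horm}, a force on a particle at distance $d$ from the nearest end therefore has depth
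\begin{equation}\label{chaindepth}
\kappa=4d+1 .
\end{equation}
The monomials in the displacement from $x$, of weighted degree at most $\kappa$, can serve as the $e_\mu$. The $B_j$ in \eqref{main} are then smooth in $x$.

Allowing more than three times brings out the thermodynamic structure. Put $\beta=1/T_1$, $\gamma=\gamma_1$ and $\Lambda_k=\partial_{p_k}-\beta p_k/2$, with $\Lambda_0=0$. Since $\dot p_1=-U_1-\gamma p_1+2\gamma T_1\partial_{p_1}$, we have
\[
\Lambda_1=\frac{\beta}{2\gamma}\,(\dot p_1+U_1).
\]
For $i<N$, \eqref{comm} gives successively
\begin{align*}
\dot\Lambda_i&=-\partial_{q_i}+\tfrac12\beta U_i+\tfrac12\beta\gamma\,\delta_{i1}\,p_1,\\
\ddot\Lambda_i&=-\sum_jU_{ij}\Lambda_j+\tfrac12\beta\gamma\,\delta_{i1}\,\dot p_1 .
\end{align*}
The $\Lambda_j$ commute with functions of $q$. We may therefore solve for $\Lambda_{i+1}$ using the symmetrized product $a\circ Z=(aZ+Za)/2$:
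\begin{equation}\label{rec}
\begin{split}
\Lambda_{i+1}=-\frac1{U_{i,i+1}}\circ\Big[&\ddot\Lambda_i+U_{ii}\circ\Lambda_i\\
&+U_{i,i-1}\circ\Lambda_{i-1}-\tfrac12\beta\gamma\,\delta_{i1}\,\dot p_1\Big].
\end{split}
\end{equation}
By the Leibniz rule, this writes $\Lambda_k$ as a sum of terms \eqref{dict} of order at most $2k-1$.

Time reversal acts on such terms by reversing the order of the factors, flipping the momenta and changing the sign of each dot. The expression for $\Lambda_1$ is even, and \eqref{rec} preserves evenness. Finally, $Y=\frac\beta2\dot V+\sum_kV_k\circ\Lambda_k$, so that
\begin{equation}\label{chainfdr}
\begin{split}
R(t,s)&=\frac{\beta}{2}\frac{\id}{\id s}\mean{V(s)Q(t)}-\frac12\mean{\tau(s)\,Q(t)},\\
\tau&=-2\sum_kV_k\circ\Lambda_k ,
\end{split}
\end{equation}
where the last average is read through \eqref{dict}. The structure of \eqref{bmw} thus survives, with a time-symmetric frenetic term $\tau$, although no ratio of path probabilities exists. For a uniform force on the second particle, for example,
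\[
\tau=\frac{\beta}{\gamma\,U_{12}}\circ\Big[\,p_1^{(3)}+\ddot U_1+U_{11}\circ(\dot p_1+U_1)-\gamma^2\dot p_1\Big].
\]
For a force on particle $k=d+1$ in the left half of the chain, \eqref{chainfdr} has order $2d+1=\lceil\kappa/2\rceil$. By \eqref{order}, no local relation has fewer derivatives.

The coefficient $\beta/2$ is forced once we ask that the relation make no use of the right bath, meaning that it remains valid at $\gamma_N=0$. In that case time reversal acts on operators as $Z\mapsto\pi Z^*\pi$. Here $\pi$ flips the momenta and $Z^*$ is the formal adjoint for the Gibbs weight at inverse temperature $\beta$, for which $\pi L^*\pi=L$. Since $\pi Y^*\pi=Y-\beta\dot V$, the odd part of any such relation equals $\beta\dot V/2$ there. Starting from the other end gives a second version of \eqref{chainfdr}, with $\beta=1/T_N$ and its own $\tau$. A bulk particle can thus be referred to either reservoir.

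Let us finally place earlier formulas in this scheme. The relations of~\cite{bmw,ckp,lipp,inertial} have depth one, and \eqref{chainfdr} reduces to that of~\cite{inertial} for $k=1$. A force on an athermal active Ornstein-Uhlenbeck particle has depth three by \eqref{horm}. The idea of passing a force on to the variable that carries the noise, which underlies \eqref{rec}, is present for that model in~\cite{szamel,maesactive}. The exponent in \eqref{var} is familiar from gradient bounds for degenerate diffusions~\cite{ks}. What \eqref{var} adds is the optimal constant, reached by an explicit function of two points, for jump processes as well.

A temperature change in an overdamped system~\cite{fb} is a combination of the $X_i^2$, so it has depth at most two. A relation of order one represents a first-order differential operator. Hence $n_*=\kappa=2$ in this case, which attains the upper bound in \eqref{order}.

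We can also see why \eqref{bmw}, with only two times, was found for potentials. Take a nondegenerate diffusion with arbitrary drift on a compact connected manifold without boundary, such as a periodic box. A universal two-time relation means $Y=\sum_{j\le n}b_j^{(j)}$, with $b_j$ independent of $x$. The operator $b^{(j)}$ has order at most $j$. Its symbol of order $j$ is $2^j$ times the $j$th derivative of $b$ along the geodesics of the metric defined by the noise. If $n$ exceeds the differential order of $Y$, then $b_n$ is a polynomial along every geodesic. Being bounded, it is constant, and its term drops out.

For a force this leaves $Y=\dot b_1+b_0$, and $Y1=0$ gives $Y=\Gamma_1(b_1,\cdot)$. This is \eqref{bmw} with $b_1=\beta V/2$, which is therefore the only universal two-time relation for forces. Nonconservative forces have none. Neither does a rise in temperature, since it would require the Hessian of $b_2$ to be positive definite at the maximum of $b_2$. The three times in \eqref{main} can thus not be reduced to two in general.

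To summarize, the response of a regular Markov system can be read from its fluctuations near the time of the stimulus exactly when the perturbation has finite depth, and three-time correlations then suffice. The depth fixes the number of time derivatives within a factor of two, and it fixes the rate at which the variance must grow as the time window shrinks. The formulas become statistically expensive far from the noise, but by \eqref{var} that cost is shared by every method confined to a short window. In the chain, the division into entropy flux and dynamical activity extends to particles that no bath touches. Generators of infinite range and time-dependent reference dynamics have not been treated here.

\end{document}
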